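\documentclass[11pt]{article}
\usepackage[a4paper,left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\drm}{\mathrm d}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\EA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}{\sffamily Proposition}[section]
\newtheorem{lemma}[proposition]{\sffamily Lemma}
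\numberwithin{equation}{section}

\title{\bfseries Remainder in the Weyl law for the 2D magnetic Laplacian\\ with white noise magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the remainder in the Weyl law for the magnetic Laplacian on the two-dimensional torus with white noise magnetic field. Almost surely, it is $O(\lambda^{1/3+\eps})$ and its quadratic mean lies between $c\lambda^{1/4}$ and $C\lambda^{1/4+\eps}$. The upper bounds hold for every enhanced potential with the regularity of the noise, and the exponent $1/3$ is optimal in this class.
\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35P20; 35J10; 60H25; 11P21}

\tableofcontents

\section*{Introduction}

Let $\IT^2=(\IR/2\pi\IZ)^2$. Morin and Mouzard \cite{MM} gave a meaning to
$$
H=(i\partial_1+A_1)^2+(i\partial_2+A_2)^2=-\Delta+2iA\cdot\nabla+A^2
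$$
for $A=\nabla^\bot\Delta^{-1}\xi$ with $\xi$ a space white noise. Here $A$ is a distribution and $A^2$ is its Wick square. They showed that $H$ is self-adjoint with discrete spectrum, and that the number $N(\lambda)$ of its eigenvalues in $(-\infty,\lambda]$ is almost surely equivalent to $\pi\lambda$. This work is about the size of
$$
E(\lambda):=N(\lambda)-\pi\lambda.
$$

For $A=0$, this is the Gauss circle problem. Sierpi\'nski \cite{Si} proved $E(\lambda)=O(\lambda^{1/3})$. The exponent has since been lowered, for instance to $131/416+\eps$ by Huxley \cite{Hu03}; see \cite{CGZZ} for recent work. It cannot go below $1/4$ by a theorem of Hardy \cite{Ha}, and $\lambda^{1/4}$ is the order of the quadratic mean by a theorem of Cram\'er \cite{Cr}. Means over short intervals were estimated by Huxley \cite{Hu95}.

The closest result for a perturbed operator is due to Huang and Sogge \cite{HS}, who proved that Sierpi\'nski's bound persists for $-\Delta+V$ on $\IT^2$ with $V$ in the Kato class. For the Anderson Hamiltonian, constructed by Allez and Chouk \cite{AC}, the leading term was found by Mouzard \cite{Mo}. Later work on singular magnetic Laplacians includes Strichartz inequalities \cite{MZ} and resolvent estimates \cite{BCCKM}. We know of no published remainder estimate for $H$.

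The main difficulty is that $2iA\cdot\nabla$ is of first order. At energy $\lambda$ it has size $\lambda^{1/2}$ even for smooth $A$, which is much larger than the remainder we aim for. Moreover, $A$ is too rough for the usual long time parametrices of the wave group.

\bigskip
{\noindent\large\textbf{Main results}}
\medskip

For $\alpha\in(\frac23,1)$, let $\CX^\alpha$ be the space of real pairs $\EA=(A,A^2)\in\CC^{\alpha-1}\times\CC^{2\alpha-2}$ such that $A$ has zero divergence and zero mean. The second component is independent data. An operator $H$ is associated in \cite{MM} to each such enhanced potential. Our first result is deterministic.

\begin{theorem}\label{ThmUpper}
Let $\alpha\in(\frac23,1)$, $\EA\in\CX^\alpha$ and $\eps>0$. For all $\lambda\ge1$, we have
$$
|E(\lambda)|\le C\lambda^{1-\frac{2\alpha}{3}+\eps}\qquad\text{and}\qquad\int_\lambda^{\lambda+\lambda^{1-\alpha/2}}E(t)^2\,\drm t\le C\lambda^{3-2\alpha+\eps},
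$$
where $C$ depends only on $\alpha$, $\eps$ and an upper bound for $\|\EA\|_{\CX^\alpha}$.
\end{theorem}

The enhanced potential of the white noise belongs almost surely to $\CX^\alpha$ for every $\alpha<1$, see \cite[Section 3]{MM}. In this case we also prove a lower bound, which determines the exponent of the remainder in the mean.

\begin{theorem}\label{ThmNoise}
Let the magnetic field be the white noise. Almost surely, for every $\eps>0$,
$$
N(\lambda)=\pi\lambda+O\big(\lambda^{\frac13+\eps}\big),
$$
and there are random constants $c,C>0$ such that for all large $\Lambda$,
$$
c\Lambda^{\frac14}\le\frac1\Lambda\int_\Lambda^{2\Lambda}|E(\lambda)|\,\drm\lambda\le\Big(\frac1\Lambda\int_\Lambda^{2\Lambda}E(\lambda)^2\,\drm\lambda\Big)^{\frac12}\le C\Lambda^{\frac14+\eps}.
$$
\end{theorem}

In particular, the $n$-th eigenvalue is $n/\pi+O(n^{1/3+\eps})$. In view of the circle problem, one could hope to lower the exponent $1/3$ on all of $\bigcap_{\alpha<1}\CX^\alpha$. This is impossible. Let $\mathcal A$ be the Banach space of continuous real vector fields with zero divergence and zero mean. For $A\in\mathcal A$, the pair $(A,|A|^2)$ belongs to every $\CX^\alpha$.

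\begin{theorem}\label{ThmGeneric}
For every $A$ in a dense $G_\delta$ subset of $\mathcal A$, there are arbitrarily large $\lambda$ such that $H$ has at least $\lambda^{1/3}/\log\lambda$ eigenvalues in $(\lambda-\lambda^{1/4},\lambda+\lambda^{1/4})$. In particular, $E(\lambda)$ is not $O(\lambda^\gamma)$ for any $\gamma<\frac13$.
\end{theorem}

Two questions are left open. We do not determine the pointwise exponent for the white noise itself, which lies in $[\frac14,\frac13]$ by Theorem \ref{ThmNoise}. We also do not claim that Theorem \ref{ThmUpper} is sharp for a fixed $\alpha<1$.

The proof follows the classical count of lattice points column by column. In the presence of $A$ the columns are coupled, and an arc of the circle is described by a periodic system of differential equations. We show that cutting such a system in two hardly changes its counting function, on average over the position of the cut. This comes from the curvature of the circle through spectral averaging, a tool from the theory of random operators \cite{CHM}, combined with the Birman--Schwinger principle. The pieces are almost orthogonal, as in van der Corput's method \cite{GK}, and we conclude by induction on the length of the arc.

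\bigskip
{\noindent\large\textbf{Organisation of the paper}}
\medskip

Section \ref{SecRed} reduces the problem to periodic systems and Section \ref{SecDisc} estimates their discrepancy. Theorem \ref{ThmUpper} is proved in Section \ref{SecWeyl}, and Theorems \ref{ThmNoise} and \ref{ThmGeneric} in Section \ref{SecOpt}. Appendix \ref{App} collects the general tools. In particular, it defines the number $\nu(T)$ of nonpositive eigenvalues of an operator $T$, up to an additive constant when $T$ is unbounded below. We write $e(t)=e^{2\pi it}$ and
$$
G_\tau(T):=(T^2+\tau^2)^{-\frac12},\qquad\CB_\tau(T,W):=\big\|G_\tau(T)^{\frac12}WG_\tau(T)^{\frac12}\big\|_{\rm HS}^2.
$$
Fourier coefficients and $L^2$ norms on tori refer to the normalised measure.

\section{Reduction to periodic systems}\label{SecRed}

In this section, we replace $H$ near a large energy $K^2$ by a matrix, cut this matrix into rectangles, and compare a rectangle with a periodic system. We set
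$$
s:=1-\alpha\in(0,\tfrac13),\qquad a:=C_0K^s,\qquad\lambda=K^2+2K\kappa,
$$
with $C_0$ large in terms of $\alpha$ and $\|\EA\|_{\CX^\alpha}$. Unless stated otherwise, $\kappa$ lies in a window $|\kappa|\le Ra$ with $R\ge1$ arbitrary and fixed. Implicit constants may depend on fixed parameters such as $R$, but not on $K$.

\subsection{Truncation}

Complex conjugation changes $A$ into $-A$ and preserves the spectrum. We may therefore write $H=-\Delta+V$ with $V=-2iA\cdot\nabla+A^2$. Let $u,v$ have frequencies of sizes $L\le L'$. Only frequencies $O(L')$ of $\EA$ contribute to $\langle u,Vv\rangle$, and the derivative can be moved onto $u$ since $\operatorname{div}A=0$. Hence
\begin{equation}\label{Form}
|\langle u,Vv\rangle|\lesssim\|\EA\|_{\CX^\alpha}\big(LL'^s+L'^{2s}\big)\|u\|\,\|v\|.
\end{equation}
By dyadic summation, $V$ is a bounded form on the Sobolev space $\CH^{2/3}$. So $-\Delta+V$ is a closed form on $\CH^1$, and its operator is the norm resolvent limit of the operators with mollified $\EA$. The same is true of the operator of Morin and Mouzard \cite[Section 2.3]{MM}, so the two coincide.

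From now on, and until Section \ref{SecGeneric}, $A$ denotes a smooth Fourier truncation of the potential. It is a trigonometric polynomial with the same coefficients for $|p|_\infty\le8K$, and $\|A\|_\infty\le a$. For $\Omega\subset\Omega_0:=\IZ^2\cap[-4K,4K]^2$, let
$$
S_\Omega:=\frac1{2K}\Big((|n|^2-K^2)\delta_{nn'}+(n+n')\cdot\widehat A(n-n')\Big)_{n,n'\in\Omega},\qquad N_\Omega(\kappa):=\nu(S_\Omega-\kappa).
$$
The matrix $S_\Omega$ differs from its diagonal part by $O(a)$ in norm.

\begin{lemma}\label{LemTrunc}
We have $N_{\Omega_0}(\kappa-Ca^2/K)\le N(\lambda)\le N_{\Omega_0}(\kappa+Ca^2/K)$. In particular $|E(\lambda)|\lesssim aK$.
\end{lemma}

\begin{proof}
Let $u$ have frequencies in $\Omega_0$ and $v$ outside $\Omega_0$. By \eqref{Form},
$$
|\langle u,A^2u\rangle|\lesssim a^2\|u\|^2,\qquad|\langle u,Vv\rangle|\lesssim a\|u\|\,\|\nabla v\|,\qquad|\langle v,Vv\rangle|\le\tfrac14\|\nabla v\|^2.
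$$
The form of $H$ at $u+v$ thus lies between the two quantities
$$
\big\langle u,(K^2+2KS_{\Omega_0}\pm Ca^2)u\big\rangle+(1\pm\tfrac12)\|\nabla v\|^2.
$$
Since $\frac12\|\nabla v\|^2\ge8K^2\|v\|^2$, the min-max principle gives the first claim. The second follows by comparing $S_{\Omega_0}$ with its diagonal part.
\end{proof}

\subsection{Cutting the frequency box}

We use auxiliary random cuts, independent of $\EA$. Up to Section \ref{SecWeyl}, $\IE$ is the expectation over these cuts. For nondecreasing random functions of $\kappa$, write $F\sim F'$ if for every $R$ there is $C$ such that, for $Ca^2/K\le\eta\le a$,
$$
\IE\,\frac1a\int_{|\kappa|\le Ra}\Big[\big(F(\kappa)-F'(\kappa+\eta)\big)_++\big(F'(\kappa)-F(\kappa+\eta)\big)_+\Big]\drm\kappa\le C\,\frac{a^3\log^3K}{\eta}.
$$
This relation is transitive and compatible with finite sums. It is not affected by errors $O(a^2)$ in the values or $O(a^2/K)$ in the argument.

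\begin{lemma}\label{LemBox}
Consider a random partition of $\Omega_0$ which separates any two points $n,n'$ with probability at most $\omega|n-n'|$. Let $\Omega\subset\Omega_0$ be possibly random, and let $N'$ be the sum of the $N_{\Omega'}$ over the induced pieces $\Omega'$ of $\Omega$.
\begin{itemize}
\item[(i)] If $\omega\lesssim1/K$, then $N_\Omega\sim N'$.
\item[(ii)] For every Schwartz function $\phi$, we have $\IE\big|\int_\IR\phi\,(N_\Omega-N')\,\drm\kappa\big|\lesssim\omega Ka^4\log^2K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S'=\bigoplus S_{\Omega'}$, $W=S_\Omega-S'$ and $w(n)=(1+||n|^2-K^2|/K)^{-1}$. For $t\in[0,1]$, Lemma \ref{LemComp} gives $G_a(S'+tW-\kappa)\lesssim w$. Therefore
$$
\IE\sup_{t,\kappa}\CB_a(S'+tW-\kappa,W)\lesssim\omega\sum_p|p|\,|\widehat A(p)|^2\sum_{n,\,n+p\in\Omega_0}\frac{|2n+p|^2}{K^2}\,w(n)w(n+p).
$$
The inner sum is bounded by a multiple of $\int_{|z|\lesssim K}K^{-2}|z|^2w_+w_-\,\drm z$ with $w_\pm=w(z\pm p/2)$. Put $\zeta_\pm=(|z\pm p/2|^2-K^2)/K$.

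Where $|z\cdot p|\le\frac12|z||p|$, the map $z\mapsto(\zeta_+,\zeta_-)$ is at most two-to-one, with Jacobian $4|z\wedge p|/K^2\gtrsim|z||p|/K^2$. This region contributes $O(K|p|^{-1}\log^2K)$. Elsewhere $|\zeta_+-\zeta_-|\ge|z||p|/K$, so $w_+w_-\lesssim K(w_++w_-)/(|z||p|)$. Since $\int w_\pm\lesssim K\log K$, the same bound holds. We get
\begin{equation}\label{BoxHS}
\IE\sup_{t,\kappa}\CB_a(S'+tW-\kappa,W)\lesssim\omega Ka^2\log^2K,
\end{equation}
and (i) follows from Lemma \ref{LemBS} with $m=1$ and $\tau=a$.

For (ii), let $\Phi(\theta)=\int_\theta^\infty\phi$ and $f(t)=\Tr\Phi(S'+tW)$. The integral to be bounded is $f(1)-f(0)$. We have $f'(0)=0$ because $W$ has zero diagonal blocks. In an eigenbasis of $S'+tW$ with eigenvalues $\theta_i$,
$$
f''(t)=-\sum_{i,j}\frac{\phi(\theta_i)-\phi(\theta_j)}{\theta_i-\theta_j}|W_{ij}|^2.
$$
The divided difference is $O(G_1(\theta_i)G_1(\theta_j))$ and $G_1\le aG_a$, so \eqref{BoxHS} concludes.
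\end{proof}

\subsection{The periodic system of an arc}

For $|t|\le0.9K$, let
$$
g(t):=\sqrt{K^2-t^2},\qquad m:=K/g\in[1,3],\qquad g_\kappa:=g+\kappa m,\qquad(\beta_0,\beta_1,\beta_2):=(2g)^{-\frac12}(1,t,g).
$$
Let $I\subset[-0.9K,0.9K]$ be a set of integers. These functions act on $\IC^I$ as diagonal matrices. Multiplication by $A_j(\cdot,y)$, compressed to the frequencies in $I$, is a matrix $A_j(y)$ of norm at most $a$. On $L^2(\IT;\IC^I)=\ell^2(I\times\IZ)$, we define
$$
T_I:=-i\partial_y-g+v(y),\qquad v(y):=\sum_{j=1,2}\big(\beta_jA_j(y)\beta_0+\beta_0A_j(y)\beta_j\big).
$$
We have $\|v\|\lesssim a$, and $\Tr v$ has zero mean since $\widehat A(0)=0$.

Consider any $T=-i\partial_y+q(y)$ with $q$ continuous and Hermitian. Let $U$ be the value at $2\pi$ of the solution of $U'=-iqU$, $U(0)=1$. If $e(-\theta_1),\dots,e(-\theta_{|I|})$ are the eigenvalues of $U$, the spectrum of $T$ consists of the $\theta_j+k$ with $k\in\IZ$. Following the $\theta_j$ continuously from $\theta_j=0$ at $q=0$, Liouville's formula gives $\sum_j\theta_j=\frac1{2\pi}\int\Tr q$. We fix the constant in $\nu$ by $\nu(T-\theta)=\sum_j(\lfloor\theta-\theta_j\rfloor+\frac12)$. Then, for $\theta$ outside the spectrum,
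\begin{equation}\label{Saw}
\nu(T-\theta)=|I|\theta-\frac1{2\pi}\int_0^{2\pi}\Tr q(y)\,\drm y+\sum_{M\ne0}\frac{e(M\theta)}{2\pi iM}\Tr U^M.
\end{equation}
We define the counting function $F_I$ and the discrepancy $Z_I$ by
$$
F_I(\kappa,\theta):=\nu(T_I-\kappa m-\theta)=\sum_{t\in I}\big(g_\kappa(t)+\theta\big)+Z_I(\kappa,\theta).
$$
Thus $Z_I$ is the series in \eqref{Saw} for the matrix $U_I(\kappa)$ associated to $q=-g_\kappa+v$. It is $1$-periodic in $\theta$ with zero mean, and $|Z_I|\le|I|/2$. For $h\ge0$, monotonicity gives
\begin{equation}\label{Mono}
F_I(\kappa,\theta+h)\le F_I(\kappa+h,\theta)\le F_I(\kappa,\theta+3h).
\end{equation}

\begin{proposition}\label{PropFloquet}
Let $I\subset[-0.81K,0.81K]$ be an interval of integers and $\Omega(I):=I\times(\IZ\cap[K/2,4K])$. Then $N_{\Omega(I)}(\kappa)+|I|(\lceil K/2\rceil-\frac12)$ lies between the two numbers $F_I(\kappa\pm Ca^2/K,0)$.
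\end{proposition}

\begin{proof}
On $\Omega(I)$, consider the diagonal matrices $r=n_2-g(n_1)$ and $\mu=(n_2+g(n_1))^{-1/2}$. We have $\mu^2(|n|^2-K^2)=r$, $|r|\lesssim K$ and
$$
\mu-\beta_0=O(K^{-\frac32})\,r,\qquad n_j\mu-\beta_j=O(K^{-\frac12})\,r,\qquad2K\mu^2-m=O(K^{-1})\,r.
$$
Let $T$ be the compression of $T_I-\kappa m$ to $\Omega(I)$, so that $T=r+O(a)$. For some matrix $B$ with $\|B\|\lesssim a$, we get
$$
2K\mu(S_{\Omega(I)}-\kappa)\mu=T+\frac{rB+B^*r}K=\Big(1+\frac BK\Big)^*T\Big(1+\frac BK\Big)+O\Big(\frac{a^2}K\Big).
$$
By Sylvester's law of inertia, $N_{\Omega(I)}(\kappa)$ lies between the numbers $\nu(T\pm Ca^2/K)$.

On the complement of $\Omega(I)$ in $I\times\IZ$, we have $|r|\gtrsim K$. The compression of $T_I-\kappa m$ to this set has an inverse of norm $O(1/K)$, and it is coupled to $T$ by an operator of norm $O(a)$. By the Schur complement formula of Appendix \ref{App}, removing the coupling changes $T$ by $O(a^2/K)$. The complement can then be deformed to its diagonal part through invertible operators. It contributes $|I|(\lceil K/2\rceil-\frac12)$ with our normalisation, and we conclude with \eqref{Mono}.
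\end{proof}

\section{Discrepancy of the periodic systems}\label{SecDisc}

In this section, we estimate $Z_Q$ for $Q=c+[0,\ell)$ on average over the integer $c$. All intervals are intervals of integers. For fixed $\rho<0.9$ and $R\ge1$, and $p\in\{1,2\}$, let
$$
\|X\|_p^p:=\frac1{Ka}\sum_{c\,:\,Q\subset[-\rho K,\rho K]}\ \int_{|\kappa|\le Ra}|X(c,\kappa)|^p\,\drm\kappa.
$$

\begin{proposition}\label{PropDisc}
For every $\eps>0$, we have $\|Z_Q(\cdot,0)\|_2^2\lesssim a^3K^{1+\eps}$ uniformly in $\ell$.
\end{proposition}

\subsection{Spectral averaging}

The next lemma says that two separated parts of an arc are rarely in resonance.

\begin{lemma}\label{LemAverage}
Let $d=\lceil C_1a\rceil$ with $C_1$ a large constant. Let $I,J\subset[0,\ell)$ be intervals with $\min I-\max J\ge d$, and set $T'_c=T_{c+I}\oplus T_{c+J}$ and $W_c=T_{c+(I\cup J)}-T'_c$. For $\ell/K\le\tau\le K$,
$$
\frac1K\sum_c\int_0^1\CB_\tau(T'_c-\theta,W_c)\,\drm\theta\lesssim a^2\log^3K,
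$$
where the sum is over the same $c$ as above.
\end{lemma}

\begin{proof}
Write $T_{c+I}=-i\partial_y+q^I_c(y)$ and $T_{c+J}=-i\partial_y+q^J_c(y)$, with matrices indexed by $u\in I$ and $u'\in J$. Let $V_c(y)$ be the $I\times J$ block of $W_c$. On $L^2(\IT;\IC^{I\times J})$, consider the self-adjoint operator
$$
L_cX:=-i\partial_yX+q_c^IX-Xq_c^J.
$$
The eigenfunctions of $T_{c+I}$ are $e^{iky}\varphi_i(y)$, with eigenvalues $\theta_i+k$, where $(\varphi_i(y))_i$ is an orthonormal basis of $\IC^I$ for each $y$. With similar notation for $J$, the matrices $e^{iky}\varphi_i\varphi_j'^*$ form an orthonormal eigenbasis of $L_c$, with eigenvalues $\theta_i-\theta'_j+k$. Expanding in these bases and unfolding the integral gives
$$
\int_0^1\CB_\tau(T'_c-\theta,W_c)\,\drm\theta=2\big\langle V_c,(G_\tau*G_\tau)(L_c)V_c\big\rangle.
$$
We have $\|V_c\|^2\lesssim\ell a^2$ and
$$
(G_\tau*G_\tau)(t)\lesssim\frac{\log(2+|t|/\tau)}{|t|+\tau}\lesssim\log K\,\Big(\frac1K+\sum_{\tau'=2^j\tau\le2K,\ j\ge0}\frac{\tau'}{t^2+\tau'^2}\Big).
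$$
It is therefore enough to prove, for every $\tau\ge\ell/K$, that
\begin{equation}\label{Golden}
\sum_c\Big\langle V_c,\frac{\tau}{L_c^2+\tau^2}V_c\Big\rangle\lesssim a^2K\log K.
\end{equation}

The parameter $c$ only enters through the arguments of $g$ and $\beta_j$. Hence $L_c$ and $V_c$ extend holomorphically to $|\im c|\le\delta_0K$ for a small $\delta_0>0$. Note that $\ell\ge a$. For real $c,c'$ with $|c-c'|\le1$, we have $\|L_c-L_{c'}\|\lesssim\ell/K\le\tau$ and $\|V_c-V_{c'}\|^2\lesssim\ell a^2/K^2$. So the sum in \eqref{Golden} is bounded by a multiple of $a^2+|\int\Psi(c)\,\drm c|$, where the integral is over a real interval of length $O(K)$ and
$$
\Psi(c):=\big\langle V_{\bar c},(L_c+i\tau)^{-1}V_c\big\rangle.
$$

Let $B$ be multiplication of the entry $(u,u')$ by $u-u'$, so that $d\le B\le\ell$. For $\delta_0$ small, $\re(-g'')\ge1/(2K)$ in the region considered. Hence for $\im c\ge0$,
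$$
\im\big(g(c+u')-g(c+u)\big)\ge\frac{\im c}{2K}(u-u').
$$
The terms of $L_c$ containing $v$ are within $O(a\im c/K)$ of their values at $\re c$, which are self-adjoint. They are absorbed if $C_1$ is large. Since $\tau\ge B/K$, we obtain
$$
\im(L_c+i\tau)\ge\frac{1+\im c}{4K}B,\qquad\text{hence}\qquad\big\|B^{\frac12}(L_c+i\tau)^{-1}B^{\frac12}\big\|\le\frac{4K}{1+\im c}.
$$
At most $p_1$ pairs $(u,u')\in I\times J$ satisfy $u-u'=p_1$. Thus $\|B^{-1/2}V_c\|^2\lesssim\sum_p|\widehat A(p)|^2\le a^2$. So $\Psi$ is holomorphic for $0\le\im c\le\delta_0K$, where $|\Psi(c)|\lesssim a^2K/(1+\im c)$. Replacing the real interval by the three other sides of the rectangle of height $\delta_0K$ gives \eqref{Golden}.
\end{proof}

\subsection{The cost of a cut}

For functions of $(c,\kappa,\theta)$, let
$$
\mathrm D_\eta(F,F'):=\sup_\theta\big\|\big(F(\theta)-F'(\theta+\eta)\big)_+\big\|_1+\sup_\theta\big\|\big(F'(\theta)-F(\theta+\eta)\big)_+\big\|_1.
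$$
It satisfies $\mathrm D_{\eta+\eta'}(F,F'')\le\mathrm D_\eta(F,F')+\mathrm D_{\eta'}(F',F'')$.

\begin{lemma}\label{LemCut}
Split $Q$ into $Q_1=c+[0,\ell_1)$ and $Q_2=c+[\ell_1,\ell)$. For $K^{-3}\le\eta\le1$,
$$
\mathrm D_\eta\big(F_Q,F_{Q_1}+F_{Q_2}\big)\lesssim a^3\log^4K\,\Big(1+\frac{\ell}{K\eta}\Big).
$$
\end{lemma}

\begin{proof}
Let $P$ consist of the first $d$ points of $Q_2$, or of all of them if $|Q_2|\le d$. We go through the steps
$$
T_Q\ \longrightarrow\ T_{Q\setminus P}\oplus T_P\ \longrightarrow\ T_{Q_1}\oplus T_{Q_2\setminus P}\oplus T_P\ \longrightarrow\ T_{Q_1}\oplus T_{Q_2}.
$$
It suffices to bound $\mathrm D_\eta$ for each step. We will use that $m=m(c)+O(\ell/K)$ on $Q$.

In the first and third steps, the two operators differ by a matrix $W(y)$ of rank at most $2d$ and norm $O(a)$. Let $F,F'$ be their counting functions. Using $-|W|\le W\le|W|$ and \eqref{Saw}, we get for every $\kappa_0$
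\begin{equation}\label{Corridor}
\int_0^1|F-F'|(\kappa_0,\theta)\,\drm\theta\le\frac1\pi\int_0^{2\pi}\Tr|W(y)|\,\drm y\lesssim a^2.
\end{equation}
Cut the window into intervals of length at most $\Delta=\min(1,\eta K/(C\ell))$. If $\kappa$ and $\kappa_0$ are in the same interval, then $\|(\kappa-\kappa_0)(m-m(c))\|\le\eta/2$, so
$$
F(\kappa,\theta)-F'(\kappa,\theta+\eta)\le(F-F')\big(\kappa_0,\theta+(\kappa-\kappa_0)m(c)+\eta/2\big).
$$
Since $F-F'$ is periodic in $\theta$, each interval contributes $O(a^2)$ by \eqref{Corridor}. By symmetry, $\mathrm D_\eta(F,F')\lesssim a^2/\Delta$.

For the second step, take $T'_c$ and $W_c$ as in Lemma \ref{LemAverage}, and $\tau=\max(\eta,a\ell/K)$. On the window, $\|\kappa(m-m(c))\|\lesssim\tau$. Lemma \ref{LemComp} and periodicity give
$$
\frac1a\int_{|\kappa|\le Ra}\CB_\tau(T'_c-\kappa m-\theta,W_c)\,\drm\kappa\lesssim\int_0^1\CB_\tau(T'_c-\theta',W_c)\,\drm\theta'.
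$$
We apply Lemma \ref{LemBS} with shift $\eta/3$, then \eqref{Mono} and Lemma \ref{LemAverage}. This yields $\mathrm D_\eta\lesssim(\tau/\eta)\,a^2\log^4K$, which is the required bound.
\end{proof}

\subsection{Induction on the length}

For a function $Z$ of $(c,\kappa,\theta)$ attached to the length $\ell$, we set
$$
X_h(\theta):=Z(\theta+h)-Z(\theta),\qquad\CV(Z):=\sup_{\theta,h}\frac{\|X_h(\theta)\|_2^2}{\ell|h|+\ell^2/K}.
$$
By periodicity, it is enough to consider $h\in(0,1]$. For $Z=Z_Q$, the quantity $X_h+\ell h$ counts eigenvalues in an interval of length $h$. It is at most $F_Q(\kappa+h,\theta)-F_Q(\kappa,\theta)$, and $F_Q$ increases by $O(a\ell)$ across the window. Hence
\begin{equation}\label{Trivial}
|X_h|\le\ell\qquad\text{and}\qquad\|X_h\|_1\lesssim\ell h.
\end{equation}

Let $a/2\le\ell'\le\ell$. Split $Q$ into $J$ consecutive intervals $Q_i$, starting at $c+u_i$ with $u_i=(i-1)\ell'$. They have length $\ell'$, except the last one which may be shorter. Put $F'=\sum_iF_{Q_i}$ and $Z'=\sum_iZ_{Q_i}$, so that $F'-Z'=F_Q-Z_Q$. In the next two lemmas, the hypotheses are required for slightly larger $\rho$ and $R$ than the conclusions.

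\begin{lemma}\label{LemOrtho}
Let $0<\delta\le s$ and $\CV_0\ge1$. If $\CV(Z_I)\le\CV_0$ for intervals $I$ of every length at most $\ell'$, then $\CV(Z')\lesssim K^{3\delta}\CV_0$.
\end{lemma}

\begin{proof}
Decompose in the variable $\theta$ with smooth Littlewood--Paley multipliers $P_L$, for dyadic $1\le L\le K$, and a remainder $P_\infty$. Each $P_LZ_{Q_i}$ is an integral of increments of $Z_{Q_i}$ against a Schwartz kernel at scale $1/L$. So, uniformly in $\theta$,
\begin{equation}\label{Piece}
\|P_LZ_{Q_i}\|_2^2\lesssim\CV_0\big(\ell'/L+\ell'^2/K\big).
\end{equation}
The same holds for $P_\infty$ with $K$ in place of $L$. Since $J\ell'\le2\ell$, the triangle inequality gives $\|P_\infty Z'\|_2^2\lesssim\CV_0\ell^2/K$.

Fix $L$. Sort the indices $i$ by their residue modulo $\lceil K^\delta\rceil$ and by the interval of length $K^{1-\delta}/L$ containing $u_i$. This gives $\Gamma\lesssim\min(J,K^{2\delta}(1+L\ell/K))$ groups, and distinct indices in a group satisfy
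\begin{equation}\label{Group}
K^\delta\ell'\le|u_i-u_{i'}|\le K^{1-\delta}/L.
\end{equation}
Let $\chi(c,\kappa)\ge0$ be a cutoff, smooth at scales $K$ and $a$, equal to $1$ on the domain of $\|\cdot\|_2$ and supported in the larger domain. We claim that under \eqref{Group}, for $L/2\le|M|,|M'|\le2L$,
\begin{equation}\label{Cross}
\sum_c\int\chi\ \Tr U_{Q_i}^M\ \overline{\Tr U_{Q_{i'}}^{M'}}\,\drm\kappa=O(K^{-\infty}).
\end{equation}

The matrix $U_{Q_i}^M$ is the propagator of $q=-g_\kappa+v$ over the time $2\pi M$. For $j\ge1$, the $j$-th derivative in $c$ or in $\kappa$ of $q+g_\kappa(c+u_i)$ has norm $O(\ell'K^{-j})$, since $\ell'\gtrsim a$. By Duhamel's formula and unitarity,
\begin{equation}\label{Symbol}
\Tr U_{Q_i}^M=e\big(Mg_\kappa(c+u_i)\big)\,b(c,\kappa),\qquad|\partial_c^jb|+|\partial_\kappa^jb|\lesssim\ell'\,(|M|\ell'/K)^j.
\end{equation}
If $M\ne M'$, the total phase in \eqref{Cross} is linear in $\kappa$. Its slope $Mm(c+u_i)-M'm(c+u_{i'})$ has modulus at least $1-O(K^{-\delta})$. Each derivative in $\kappa$ of the amplitude gains $L\ell'/K+1/a\lesssim K^{-\delta}$, so we integrate by parts. If $M=M'$, the derivative of the phase in $c$ has size $\mu=L|u_i-u_{i'}|/K\le K^{-\delta}$, because $|g_\kappa''|$ has size $1/K$. Its further derivatives are $O(\mu K^{-j})$, and $L\ell'/K\le K^{-\delta}\mu$. So Lemma \ref{LemPhase} applies. This proves \eqref{Cross}.

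By \eqref{Saw}, the functions $P_LZ_{Q_i}$ in a group are thus orthogonal for the weight $\chi$, up to negligible errors. The Cauchy--Schwarz inequality over the groups and \eqref{Piece} give
$$
\|P_LZ'\|_2^2\lesssim\CV_0\,\Gamma J\big(\ell'/L+\ell'^2/K\big)\lesssim K^{2\delta}\CV_0\big(\ell/L+\ell^2/K\big).
$$
Here we used $\Gamma\lesssim K^{2\delta}(1+L\ell/K)$ for the first term and $\Gamma\le J$ for the second. By Bernstein's inequality, an increment of step $h$ of $P_LZ'$ has norm $O(\min(1,Lh)\sup_\theta\|P_LZ'\|_2)$. Summing over the $O(\log K)$ values of $L$ completes the proof.
\end{proof}

Lemma \ref{LemCut} is only an $L^1$ estimate. The monotonicity of $F_Q$ allows us to use it in $L^2$.

\begin{lemma}\label{LemStable}
Let $\Lambda\ge1$. Assume that $\CV(Z')\le\Lambda$ and that $\mathrm D_\eta(F_Q,F')\le\Lambda(1+\ell/(K\eta))$ for $K^{-2}\le\eta\le1$. Then $\CV(Z_Q)\lesssim\Lambda\log K$.
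\end{lemma}

\begin{proof}
Let $X_h$ and $X'_h$ be the increments of $Z_Q$ and $Z'$. By \eqref{Trivial} and dyadic summation, it is enough to prove for $h\in(0,1]$ and $1\le\sigma\le\ell$ that
\begin{equation}\label{Weak}
\sigma\big\|X_h\mathbf 1_{|X_h|\ge\sigma}\big\|_1\lesssim\Lambda\big(\ell h+\ell^2/K\big).
\end{equation}

Assume first that $\sigma\le100\ell h$; here we allow $\sigma\ge\frac12$. Take $\eta=\sigma/(4\ell)\le25h$. Comparing $F_Q$ with $F'$ at $\theta$ and at $\theta+h$, we get
$$
|X_h(\theta)|\le\frac\sigma2+Y+\CR,\qquad Y:=|X'_{h+2\eta}(\theta-\eta)|+|X'_{h-2\eta}(\theta+\eta)|,
$$
where $\CR\ge0$ and $\|\CR\|_1\lesssim\Lambda(1+\ell^2/(K\sigma))$. Where $|X_h|\ge\sigma$, this gives $|X_h|\le4\max(Y,\CR)$, hence $\sigma|X_h|\le16Y^2+4\sigma\CR$. The bound \eqref{Weak} follows.

Assume now that $h':=\sigma/(100\ell)>h$. Fix $c$ and $\theta$. Let $\mu$ be the Stieltjes measure of $\kappa\mapsto F_Q(\kappa,\theta)$ and $n_h(\kappa)=\mu((\kappa,\kappa+h])$. Since $X_h\ge-\ell h>-\sigma$, \eqref{Mono} gives $|X_h|\mathbf 1_{|X_h|\ge\sigma}\le n_h\mathbf 1_{n_h\ge\sigma}$. Let $B$ be the set of $t$ within distance $1$ of the window such that $\mu([t-h',t+h'])\ge\sigma$. By Fubini's theorem,
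$$
\int n_h\mathbf 1_{n_h\ge\sigma}\,\drm\kappa\le h\,\mu(B)\le\frac h{h'}\int n_{3h'}\mathbf 1_{n_{3h'}\ge\sigma}\,\drm\kappa,
$$
the last integral being over a slightly larger window. Indeed, for $t\in B$ and $\kappa\in(t-2h',t-h')$, the interval $(\kappa,\kappa+3h']$ contains $[t-h',t+h']$. By \eqref{Mono}, $n_{3h'}\le X_{9h'}+0.09\sigma$. So the last integrand is at most $2X_{9h'}\mathbf 1_{X_{9h'}\ge\sigma/2}$. The first case, applied to $9h'$ and $\sigma/2$, bounds the left side of \eqref{Weak} by a multiple of $(h/h')\Lambda(\ell h'+\ell^2/K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropDisc}]
Let $\eps\in(0,1)$ and $\delta=\min(s,\eps^2)$. We prove by induction on $j$ that, for all fixed $\rho<0.9$ and $R$,
$$
\CV(Z_Q)\lesssim a^3K^{3\eps+4j\delta}\qquad\text{if }\ell\le aK^{j\eps}.
$$
For $j=0$, \eqref{Trivial} gives $\CV(Z_Q)\lesssim\ell\le a$. If $aK^{j\eps}<\ell\le aK^{(j+1)\eps}$, take $\ell'=\lfloor aK^{j\eps}\rfloor$, so that $J\lesssim K^\eps$. Applying Lemma \ref{LemCut} successively to the $J-1$ cuts, with shift $\eta/J$, gives
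$$
\mathrm D_\eta(F_Q,F')\lesssim a^3K^{3\eps}\big(1+\ell/(K\eta)\big).
$$
Lemmas \ref{LemOrtho} and \ref{LemStable} then give the claim for $j+1$.

After at most $1+1/\eps$ steps all lengths are covered, so $\CV(Z_Q)\lesssim a^3K^{11\eps}$. Finally $Z_Q(\kappa,0)=-\int_0^1X_h(0)\,\drm h$ since $Z_Q$ has zero mean in $\theta$. Thus $\|Z_Q(\cdot,0)\|_2^2\lesssim K\CV(Z_Q)$.
\end{proof}

\section{The Weyl law with remainder}\label{SecWeyl}

In this section, we prove Theorem \ref{ThmUpper}. Choose independent uniform integers $b_1\in[0.6K,0.8K]$ and $c\in[-0.1K,0.1K]$, and put $b_2=\lfloor g(b_1)\rfloor$. We cut $\Omega_0$ along the six lines
$$
n_j=\pm(b_j+\tfrac12),\qquad n_j=c+\tfrac12,\qquad j=1,2.
$$
Each line takes any given position with probability $O(1/K)$. By Lemmas \ref{LemTrunc} and \ref{LemBox},
$$
N(K^2+2K\kappa)\sim\sum_\Omega N_\Omega(\kappa),
$$
where the sum is over sixteen rectangles. Let $\mathrm{Ar}_\Omega(\kappa)$ be the area of the part of $\Omega+[-\frac12,\frac12]^2$ inside the disc of radius $\sqrt\lambda$. These areas add up to $\pi\lambda$.

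The points $(\pm b_1,\pm b_2)$ are within $O(1)$ of the circle of radius $K$. So the four central and the four corner rectangles contain only $O(a^2)$ points with $||n|-K|\lesssim a$. Comparing $S_\Omega$ with its diagonal part, we see that on these rectangles $N_\Omega$ and $\mathrm{Ar}_\Omega$ are both equal to the same constant, up to $O(a^2)$.

After a symmetry of $\IZ^2$, also applied to $A$, each of the eight other rectangles has the form $\Omega=I\times(b,4K]$ with $b\in\{b_1,b_2\}$. The interval $I$ takes any given value with probability $O(K^{-2})$. We apply Lemma \ref{LemBox} to $\Omega(I)$, cut at height $b+\frac12$. The lower piece $I\times[K/2,b]$ is treated like a central rectangle. With Proposition \ref{PropFloquet}, we obtain
$$
N_\Omega(\kappa)\sim F_I(\kappa,0)-|I|(b+\tfrac12)=\mathrm{Ar}_\Omega(\kappa)+Z_I(\kappa,0)+O(a^2).
$$
The last equality uses the midpoint rule and $g_\kappa(t)=\sqrt{\lambda-t^2}+O(a^2/K)$. Altogether, $N(K^2+2K\kappa)\sim\Phi(\kappa)$ for a nondecreasing random function of the form
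$$
\Phi(\kappa)=\pi(K^2+2K\kappa)+Z(\kappa)+O(a^2),
$$
where $Z$ is the sum of the eight terms $Z_I(\kappa,0)$. Summing Proposition \ref{PropDisc} over the $O(K)$ possible lengths of $I$ gives
$$
\IE\,\frac1a\int_{|\kappa|\le Ra}Z(\kappa)^2\,\drm\kappa\lesssim a^3K^{1+\eps}.
$$

Let $C_2a^2\le\sigma\lesssim aK$ and $\eta=\sigma/(C_3K)$, where $C_3$ and then $C_2$ are large constants. The definition of $\sim$ gives
$$
|E(K^2+2K\kappa)|\le\frac\sigma2+|Z(\kappa+\eta)|+|Z(\kappa-\eta)|+\CR(\kappa),\qquad\IE\,\frac1a\int_{|\kappa|\le Ra}\CR\,\drm\kappa\lesssim\frac{a^3K\log^3K}\sigma.
$$
The function $E$ does not depend on the cuts. By Chebyshev's inequality, the set of $\kappa$ in the window where $|E|\ge\sigma$ has measure $O(a^4K^{1+\eps}\sigma^{-2})$. Since $|E|\lesssim aK$ and $a\le K$, summation over dyadic $\sigma$ yields, for every $\eps>0$,
\begin{equation}\label{Window}
\int_{|\kappa|\le Ra}E(K^2+2K\kappa)^2\,\drm\kappa\lesssim a^4K^{1+\eps}.
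\end{equation}
As $a=C_0K^{1-\alpha}$ and $\drm\lambda=2K\drm\kappa$, this is the second bound of Theorem \ref{ThmUpper}.

For the first bound, let $\sigma=|E(K^2)|\lesssim aK$. Since $N$ is nondecreasing, $|E(K^2+2K\kappa)|\ge\sigma/2$ on an interval of length $\sigma/(4\pi K)$ with endpoint $0$. This interval lies in the window for $R$ large. So \eqref{Window} gives $\sigma^3\lesssim a^4K^{2+\eps}$, which is the claim. Bounded values of $\lambda$ are covered by \eqref{Form}.\qed

\section{Optimality of the exponents}\label{SecOpt}

In this section, we prove the two lower bounds. The first one comes from the shortest closed geodesics, and the second one from resonances between orthogonal frequencies.

\subsection{The white noise}

The upper bounds of Theorem \ref{ThmNoise} follow from Theorem \ref{ThmUpper} with $\alpha$ close to $1$. For the lower bound, we use that the $\widehat A(p)$ are centred Gaussian vectors of variance $O(|p|^{-2})$, independent up to the relation $\widehat A(-p)=\overline{\widehat A(p)}$. Almost surely,
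\begin{equation}\label{Decay}
|\widehat A(p)|\lesssim|p|^{-1}\sqrt{\log(2+|p|)}.
\end{equation}
For the untruncated potential, the functions $\Theta_1(y)=\int_0^{2\pi}A_1(x,y)\,\drm x$ and $\Theta_2(x)=\int_0^{2\pi}A_2(x,y)\,\drm y$ then belong to $L^2(\IT)$. We set
$$
\mathfrak a:=\frac1\pi\int_0^{2\pi}\big(\cos\Theta_1(t)+\cos\Theta_2(t)\big)\,\drm t.
$$
For smooth potentials, such integrals along closed geodesics are the classical wave trace coefficients \cite{DG}.

Fix $s=\delta=1/200$. Let $\phi$ be a Schwartz function such that $t\mapsto\int\phi(\kappa)e(t\kappa)\,\drm\kappa$ is supported in $(0.99,1.01)$ and equals $1$ at $t=1$.

\begin{proposition}\label{PropTrace}
Almost surely, as $K$ goes to infinity,
$$
\int_{|\kappa|\le a}\phi(\kappa)E(K^2+2K\kappa)\,\drm\kappa=\frac{\mathfrak a}{2\pi}\,e\big(K-\tfrac38\big)\sqrt K+o(\sqrt K).
$$
\end{proposition}

\begin{proof}
Fix a realisation of the noise. For functions of polynomial growth in $(K,\kappa)$, integrating against $\phi$ over $|\kappa|\le a$ or over $\IR$ makes a difference $O(K^{-\infty})$. Affine functions of $\kappa$ integrate to zero.

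\smallskip\noindent\emph{Step 1: reduction to short arcs.}
We repeat the reduction of Section \ref{SecWeyl} without the two lines at $c+\frac12$, using Lemma \ref{LemBox}(ii). Up to $O(a^4\log^2K)$ in mean over the cuts, the integral is the sum of four terms $\int\phi N_{\Omega([-b,b])}$, one for each side. We treat the upper side.

Let $\ell=\lfloor K^{1/2+5\delta}\rfloor$. Cut $[-b,b]$ into intervals $Q$ along a uniformly random translate of $\ell\IZ$. By Lemma \ref{LemBox}(ii), this costs $O(a^4K\ell^{-1}\log^2K)=o(\sqrt K)$. By Proposition \ref{PropFloquet}, we can then replace each $N_{\Omega(Q)}$ by $Z_Q(\cdot,0)$. The total error is $O(a^3)$, since $F_Q$ increases by $O(a|Q|)$ across the window.

By the Dyson expansion in $v$, the function $\Tr U_Q(\kappa)^M$ is a superposition of exponentials $e(t\kappa)$ with $t/M\in[\min_Qm,\max_Qm]$. So in \eqref{Saw}, only $M=1$ and the intervals $Q\subset[-0.15K,0.15K]$ contribute. Let $\chi$ be smooth, equal to $1$ on $[-0.2,0.2]$ and supported in $[-0.3,0.3]$. After averaging over the translate, the upper side contributes
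\begin{equation}\label{Top}
\frac1{2\pi i}\int_{|\kappa|\le a}\phi(\kappa)\sum_c\chi(c/K)\,\frac1\ell\Tr U_{c+[0,\ell)}(\kappa)\,\drm\kappa+o(\sqrt K).
\end{equation}
We may replace $\chi(c/K)$ by $\chi(c/(a\ell))$. Indeed, use \eqref{Symbol} with $M=1$ and $\ell$ in place of $\ell'$. On each dyadic range $|c|\approx C\gtrsim a\ell$, Lemma \ref{LemPhase} applies with $\mu=C/K$.

\smallskip\noindent\emph{Step 2: an approximate propagator.}
Let $Q=c+[0,\ell)$ with $|c|\le a\ell$. Let $\Pi$ be the projection of $L^2(\IT)$ on the frequencies in $Q$, and
$$
f(x,y):=\int_0^yA_2(x,y')\,\drm y',\qquad Y(y):=\Pi e^{-if(\cdot,y)}\Pi\,e^{iyg_\kappa}.
$$
By \eqref{Decay}, the $p$-th Fourier coefficient of $f(\cdot,y)$ is $O((1+|p|)^{-1}\log^{3/2}K)$. Hence $\|e^{-if}\|_{\CH^{1/4}}\lesssim1+\|f\|_{\CH^{1/4}}\lesssim a$, uniformly in $y\in[0,2\pi]$. With $q=-g_\kappa+v$, we compute
$$
\partial_yY+iqY=i\Big([\Pi e^{-if}\Pi,g_\kappa]-\Pi A_2(1-\Pi)e^{-if}\Pi+(v-\Pi A_2\Pi)\Pi e^{-if}\Pi\Big)e^{iyg_\kappa}.
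$$
On $Q$, we have $|g_\kappa'|\lesssim a\ell/K$ and $\|v-\Pi A_2\Pi\|\lesssim a^2\ell/K$. The squared Hilbert--Schmidt norms of the three terms are therefore bounded by multiples of
$$
a^2\ell^{\frac52}(a\ell/K)^2,\qquad a^4\ell^{\frac12},\qquad\ell(a^2\ell/K)^2.
$$
Each of these is $O(\ell K^{-1/4+22\delta})$. By Duhamel's formula and $|\Tr X|\le\sqrt\ell\,\|X\|_{\rm HS}$,
$$
\frac1\ell\Tr U_Q(\kappa)=\frac{\mathfrak h_K}\ell\sum_{t\in Q}e\big(g_\kappa(t)\big)+O\big(K^{-\frac18+11\delta}\big),\qquad\mathfrak h_K:=\frac1{2\pi}\int_0^{2\pi}e^{-if(x,2\pi)}\,\drm x.
$$
Summed over $c$, the error is $O(K^{3/8+17\delta})=o(\sqrt K)$. Moreover $\mathfrak h_K$ converges to $\mathfrak h:=\frac1{2\pi}\int e^{-i\Theta_2}$.

\smallskip\noindent\emph{Step 3: stationary phase.}
The main term is $\mathfrak h_K\sum_t\widetilde\chi(t)e(g_\kappa(t))$, where $\widetilde\chi$ is smooth at scale $a\ell\ge K^{1/2+\delta}$ and equal to $1$ near $0$. By Poisson summation and stationary phase at $t=0$, the sum is $\sqrt K\,(e(K+\kappa-\frac18)+o(1))$, uniformly in $|\kappa|\le a$. So \eqref{Top} equals $\frac{\mathfrak h}{2\pi}e(K-\frac38)\sqrt K+o(\sqrt K)$. The lower side gives $\overline{\mathfrak h}$ in place of $\mathfrak h$, and the two other sides give the same terms with $\Theta_1$.
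\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmNoise}]
The variable $\mathfrak a$ is real analytic in any finite set of the Gaussian coordinates. By Fubini's theorem, almost surely on $\{\mathfrak a=0\}$, it vanishes identically in these coordinates. So $\{\mathfrak a=0\}$ is a tail event up to a null set, and has probability $0$ or $1$. The cosine of a centred Gaussian variable has positive expectation, hence so has $\mathfrak a$. Thus $\mathfrak a\ne0$ almost surely.

Proposition \ref{PropTrace} now gives $\int_{|\kappa|\le a}|\phi(\kappa)|\,|E(K^2+2K\kappa)|\,\drm\kappa\ge c\sqrt K$ for large $K$. Averaging over $K^2\in[1.2\Lambda,1.8\Lambda]$ and changing variables for each fixed $\kappa$ gives the lower bound.
\end{proof}

\subsection{Generic continuous potentials}\label{SecGeneric}

We prove Theorem \ref{ThmGeneric}. The set of $A\in\mathcal A$ for which the conclusion holds with some $\lambda>j$ is open, by continuity of the eigenvalues. By Baire's theorem, it suffices to show that its closure contains every trigonometric polynomial $A^0\in\mathcal A$.

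\smallskip\noindent\emph{Quasimodes for $A^0$.}
Write $n^\bot=(-n_2,n_1)$ and $\nabla^\bot=(-\partial_2,\partial_1)$. Choose a narrow closed cone $\Gamma$ with nonempty interior such that no direction of $\Gamma\cup\Gamma^\bot$ is orthogonal to a frequency of $A^0$. For a nonzero lattice point $n\in\Gamma\cup\Gamma^\bot$, the equation $n\cdot(A^0+\nabla\varphi_n)=0$ has a real solution $\varphi_n$, bounded in $C^\infty$ uniformly in $n$. Then $u_n:=e^{i\varphi_n+in\cdot x}$ satisfies
$$
(-i\nabla+A^0)^2u_n=|n|^2u_n+O(1).
$$

\smallskip\noindent\emph{Choice of the frequencies.}
Let $K$ be large and $\eta=K^{2/3}(\log K)^{-1/2}$. For $\lambda\in[K^2,2K^2]$, put
$$
\CS:=\big\{n\in\Gamma\cap\IZ^2;\ \big||n|^2-\lambda\big|\le\eta\big\},\qquad\Sigma:=\sum_{n\ne n'\in\CS}|n-n'|^{-2}.
$$
The mean of $|\CS|$ over $\lambda$ is at least a multiple of $\eta$. For each $p\ne0$, there are $O(K(1+\eta/|p|))$ points $|n|\lesssim K$ with $||n+p|^2-|n|^2|\le2\eta$. So the mean of $\Sigma$ is $O(\eta^2/K)$. We can thus fix $\lambda$ with $|\CS|\ge c\eta+cK\Sigma/\eta$. Keeping the $\lceil c\eta\rceil$ points $n$ for which $\sum_{n'}|n-n'|^{-2}$ is smallest, we may assume that $|\CS|=\lceil c\eta\rceil$ and $\Sigma\lesssim\eta^2/K$.

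\smallskip\noindent\emph{The perturbation.}
With independent uniform signs $\epsilon_n$, define
$$
A^1:=\nabla^\bot\sum_{n\in\CS}\epsilon_n\frac{|n|^2-\lambda}{|n|^2}\re\big(u_n\overline{u_{n^\bot}}\big),\qquad\psi_n:=u_n+i\epsilon_nu_{n^\bot}.
$$
We apply Hoeffding's inequality on a grid of mesh $K^{-2}$. With probability at least $3/4$, it gives $\|A^1\|_\infty\lesssim(\eta/K)\sqrt{\eta\log K}=o(1)$. We work on this event, with $H=(-i\nabla+A^0+A^1)^2$.

Expand $-2iA^1\cdot\nabla\psi_n$. The term of index $n$ in $A^1$ produces two resonant contributions, namely
$$
-i\epsilon_n(|n|^2-\lambda)u_{n^\bot}\qquad\text{and}\qquad-(|n|^2-\lambda)u_n,
$$
up to $O(\eta/K)$. Their sum is $-(|n|^2-\lambda)\psi_n$. Therefore
$$
(H-\lambda)\psi_n=O(1)+\eta\sum_{n'\in\CS}\epsilon_{n'}f_{n,n'}.
$$
Here $f_{n,n'}$ depends on the signs only through $\epsilon_n$. It is a sum of at most four functions $be^{ik\cdot x}$, with $b$ bounded in $C^\infty$ and $k\in\{n,n^\bot\}\pm(n'^\bot-n')$, the two resonant terms being excluded when $n'=n$.

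Two of these frequencies have $|k|^2$ close to $5\lambda$. For $p=n-n'\ne0$, the two others are $n'^\bot+p$ and $n'+p^\bot$. Since $|2n'\cdot p+|p|^2|\le2\eta$ and $\Gamma$ is narrow, $p$ is almost orthogonal to $n'$. Hence $||k|^2-\lambda|\gtrsim K|p|$ for these two frequencies. With $G^0=G_K(-\Delta-\lambda)$, it follows that
$$
\|G^0f_{n,n}\|\lesssim K^{-2},\qquad\|G^0f_{n,n'}\|\lesssim K^{-1}|n-n'|^{-1}\quad(n'\ne n).
$$
By orthogonality of the signs and Markov's inequality, we can choose them so that moreover
\begin{equation}\label{Quasi}
\sum_{n\in\CS}\|G^0(H-\lambda)\psi_n\|^2\lesssim K^{-2}(\eta+\eta^2\Sigma)\lesssim\frac\eta K(\log K)^{-\frac32}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
We have $\|(H+\Delta)u\|\lesssim K\|u\|+K^{-1}\|(\Delta+\lambda)u\|$. So $G_K(H-\lambda)^2\lesssim(G^0)^2$, and \eqref{Quasi} also holds with $G_K(H-\lambda)$ in place of $G^0$. Let $P$ be the spectral projection of $H$ on $(\lambda-\lambda^{1/4},\lambda+\lambda^{1/4})$. On the range of $1-P$, we have $|H-\lambda|\,G_K(H-\lambda)\gtrsim K^{-1/2}$. Hence
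$$
\sum_{n\in\CS}\|(1-P)\psi_n\|^2=o(\eta).
$$
Integration by parts gives $|\langle u_n,u_{n'}\rangle|\lesssim(1+|n-n'|)^{-3}$. So $\|\psi_n\|^2=2+o(1)$ and the Gram matrix of the $\psi_n$ is bounded. We conclude that
$$
\operatorname{rank}P\gtrsim\sum_{n\in\CS}\|P\psi_n\|^2\gtrsim\eta,
$$
which exceeds $\lambda^{1/3}/\log\lambda$ for large $K$. Since $\|A^1\|_\infty=o(1)$, the proof is complete.\qed

\appendix

\section{Counting eigenvalues}\label{App}

Let $T_0$ be a real diagonal operator on $\ell^2(\Omega)$, where $\Omega$ is finite or the entries tend to infinity in modulus. Consider the operators $T=T_0+B$ with $B$ bounded and self-adjoint. Their eigenvalues can be labelled by consecutive integers, in nondecreasing order and continuously in $B$. We let $\nu(T)$ be the label of the largest nonpositive eigenvalue, which is defined up to an additive constant. For matrices, we normalise it to be the number of nonpositive eigenvalues. Differences of $\nu$ are spectral flows, and the following properties are standard \cite{Ka,Ph}.
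\begin{itemize}
\item $\nu$ is nonincreasing in $T$ and additive under direct sums. For $\theta'<\theta$, the difference $\nu(T-\theta)-\nu(T-\theta')$ is the number of eigenvalues in $(\theta',\theta]$.
\item $\nu$ is constant along continuous paths on which $\dim\ker T$ is constant.
\item A perturbation of rank $k$ changes $\nu$ by at most $k$.
\item If $\mu$ is positive and diagonal, with $\mu$ and $\mu^{-1}$ bounded, then $\nu(\mu T\mu)-\nu(T)$ does not depend on $T$.
\end{itemize}
If $T_2$ is invertible, the kernel of
$$
\begin{pmatrix}T_1-(1-t^2)BT_2^{-1}B^*&tB\\tB^*&T_2\end{pmatrix}
$$
has a dimension independent of $t$. So $\nu$ takes the same value at $t=1$ and at $t=0$. This is the Schur complement formula.

\begin{lemma}\label{LemComp}
If $\|T-T'\|\lesssim\tau$, then $G_\tau(T)\lesssim G_\tau(T')$, and so $\CB_\tau(T,W)\lesssim\CB_\tau(T',W)$. For $\mu$ as above, $\CB_\tau(\mu T\mu,\mu W\mu)\lesssim\CB_\tau(T,W)$.
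\end{lemma}

\begin{proof}
For self-adjoint $W$, the quantity $\CB_\tau=\Tr(G_\tau WG_\tau W)$ is increasing in $G_\tau$. The forms $T^2+\tau^2$ and $T'^2+\tau^2$ are comparable, and the square root is operator monotone. This gives the first claim. Similarly, the squares of $\mu(T^2+\tau^2)^{1/2}\mu$ and $((\mu T\mu)^2+\tau^2)^{1/2}$ are comparable. Hence $\mu G_\tau(\mu T\mu)\mu\lesssim G_\tau(T)$.
\end{proof}

The next lemma is an averaged form of the Birman--Schwinger principle.

\begin{lemma}\label{LemBS}
Let $W$ be bounded and self-adjoint, $m$ diagonal with $1\le m\le3$, and $T_\kappa=T-\kappa m$. If $0<\eta\le\tau$ and $\mathcal K$ is an interval of length at least $\tau$, then
$$
\int_{\mathcal K}\Big[\big(\nu(T_\kappa+W)-\nu(T_{\kappa+\eta})\big)_++\big(\nu(T_{\kappa-\eta})-\nu(T_\kappa+W)\big)_+\Big]\drm\kappa\lesssim\frac\tau\eta\log\frac{2\tau}\eta\int_{\mathcal K}\CB_\tau(T_\kappa,W)\,\drm\kappa.
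$$
\end{lemma}

\begin{proof}
Taking $\mu=m^{-1/2}$ in Lemma \ref{LemComp}, we may assume $m=1$. Let $S=T_\kappa$, $G=G_\eta(S)$ and $B=G^{1/2}WG^{1/2}$. By the spectral theorem, $B=B_1+B_2$ with $\|B_1\|\le\frac12$, where $B_2$ is the part of $B$ with eigenvalues of modulus larger than $\frac12$. It has rank at most $4\CB_\eta(S,W)$. Its eigenvectors lie in the range of $G^{1/2}$, so the operators $W_i=G^{-1/2}B_iG^{-1/2}$ are bounded.

Let $S_-\le S$ be obtained by replacing the eigenvalues of $S$ in $(-\eta,\eta]$ by $-\eta$. Then $\nu(S_-)=\nu(S-\eta)$ and $|S_-|G\ge1/\sqrt2$. So $S_-+tW_1$ is invertible for $t\in[0,1]$, and
$$
\nu(S+W)\le\nu(S_-+W_1+W_2)\le\nu(S-\eta)+4\CB_\eta(S,W).
$$
Raising these eigenvalues to $\eta$ instead gives $\nu(S+W)\ge\nu(S+\eta)-4\CB_\eta(S,W)$.

It remains to expand $\CB_\eta$ and $\CB_\tau$ in an eigenbasis of $T$, and to use that for all real $\theta,\theta'$,
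$$
\int_{\mathcal K}G_\eta(\theta-\kappa)G_\eta(\theta'-\kappa)\,\drm\kappa\lesssim\frac\tau\eta\log\frac{2\tau}\eta\int_{\mathcal K}G_\tau(\theta-\kappa)G_\tau(\theta'-\kappa)\,\drm\kappa.
$$
To see this, split $\mathcal K$ into intervals of length between $\tau$ and $2\tau$, on which $G_\tau$ is constant up to bounded factors. Bound one factor by $(\tau/\eta)G_\tau$ and integrate the other.
\end{proof}

Finally, we recall the principle of nonstationary phase for sums.

\begin{lemma}\label{LemPhase}
Let $\delta>0$ and $0<\mu\le1$. Let $b$ be smooth and supported in an interval of length $O(K)$, on which a real function $\Phi$ satisfies $\mu\lesssim|\Phi'|\le\frac12$. Assume that for all $j\ge0$,
$$
|\Phi^{(j+1)}|\lesssim\mu(K^{-\delta}\mu)^j,\qquad|b^{(j)}|\lesssim K^C(K^{-\delta}\mu)^j.
$$
Then $\sum_{c\in\IZ}b(c)e(\Phi(c))=O(K^{-\infty})$.
\end{lemma}

\begin{proof}
By Poisson summation, the sum equals $\sum_k\int b(c)e(\Phi(c)-kc)\,\drm c$. Each integration by parts gains a factor $K^{-\delta}(1+|k|)^{-1}$.
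\end{proof}

\end{document}
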